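\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[The product inequality for Hausdorff measures]
{Failure of the product inequality for\\ Hausdorff measures of sets of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, Ernst and Freilich proved the inequality $\HH^{s+t}(A\times B)\ge \HH^s(A)\HH^t(B)$ for integers $s,t$, under the assumption that $B$ is a subset of $\R^t$. For two arbitrary subsets of Euclidean spaces, it has been known only with a smaller constant on the right-hand side. We show that the inequality is false in general, for every pair of dimensions $s,t>0$. In particular, there is a self-similar set of finite length whose Cartesian square has area less than the square of that length.

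We also improve the classical constant, and prove that the inequality does hold whenever one factor lies on a line. Finally, we show that the optimal constant decays exponentially in $\min\{s,t\}$. The counterexamples are built from Shannon's zero-error code for the pentagon and from a Ramsey-type configuration of unit vectors.
\end{abstract}

\keywords{Hausdorff measure, Cartesian product, cylinder property, upper convex density, isodiametric inequality, self-similar set, Ramsey graph.}
\subjclass[2020]{Primary: 28A75, 28A78. Secondary: 28A80, 05D10, 52C10.}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
\label{sec:intro}

Our results compare the Hausdorff measure of a product $A\times B\subseteq\R^m\times\R^n$ with the Hausdorff measures of its factors. All spaces, including products, carry the Euclidean metric, and $|U|$ denotes the diameter of a set $U$. Since exact constants are at stake, we first fix the normalization.

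\begin{defn}[Hausdorff measure]
For $s>0$ and $\lambda\ge0$, let
\[
  h_s(\lambda):=\frac{(\pi\lambda/4)^{s/2}}{\Gamma(1+s/2)}.
\]
The \emph{$s$-dimensional Hausdorff measure} of a set $A$ is
\[
  \HH^s(A):=\lim_{\delta\to0^+}\ \inf\Big\{\sum\nolimits_i h_s(|U_i|^2) : A\subseteq\bigcup\nolimits_i U_i,\ |U_i|\le\delta\Big\}.
\]
\end{defn}

This is the standard normalization of \cite{Fed}, written in terms of the squared diameter. For integer $s$, the number $h_s(d^2)$ is the volume of an $s$-dimensional ball of diameter $d$, and $\HH^s$ is the usual volume on $s$-dimensional submanifolds.

By the \emph{product inequality} we mean the assertion
\begin{equation}\label{eq:product}
  \HH^{s+t}(A\times B)\ \ge\ \HH^s(A)\,\HH^t(B).
\end{equation}
It is an equality for submanifolds. Ernst and Freilich \cite{EF} proved \eqref{eq:product} when $s$ and $t$ are integers, $\HH^s(A)$ is finite, and $B$ is a measurable subset of $\R^t$. To our knowledge, it has remained undecided whether \eqref{eq:product} holds when both factors are arbitrary, even for $s=t=1$.

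\begin{defn}[Product constant]
For $s,t>0$, the \emph{product constant} $c(s,t)$ is the largest number $c$ such that
\begin{equation}\label{eq:product-c}
  \HH^{s+t}(A\times B)\ \ge\ c\,\HH^s(A)\,\HH^t(B)
\end{equation}
for all $m,n$ and all Borel sets $A\subseteq\R^m$, $B\subseteq\R^n$ with $\HH^s(A),\HH^t(B)<\infty$.
\end{defn}

We settle the question in the negative, for all dimensions at once: Theorem~\ref{thm:failure} states that
\[
  c(s,t)<1\qquad\text{for all } s,t>0.
\]
When $s=t$, the two factors may be taken to be the same self-similar Cantor set (Theorem~\ref{thm:self-similar}).

Two further results describe the extent of this failure. First, \eqref{eq:product} is true for every $A$ if $B$ is a subset of a line, whatever its dimension; see Theorem~\ref{thm:lower}. Second, the failure becomes severe in high dimensions. Theorems~\ref{thm:lower} and~\ref{thm:exponential} give absolute constants $C,\delta>0$ with
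\begin{equation}\label{eq:two-sided}
  2^{-\min\{s,t\}/2}\ <\ c(s,t)\ \le\ C e^{-\delta\min\{s,t\}}.
\end{equation}

\begin{remark}\label{rem:beta}
Squared diameters are convenient because squared distances add in a product. Euler's beta integral gives
\begin{equation}\label{eq:beta}
  \int_0^1 h_s(1-\lambda)\,dh_t(\lambda)=h_{s+t}(1).
\end{equation}
For integers $s,t$, this is the computation of the volume of a ball by slicing. The identity \eqref{eq:beta} makes $1$ the natural constant in \eqref{eq:product-c} for fractional dimensions as well.
\end{remark}

\subsection{Product sets in classical measure theory}

The problem originates in the \emph{cylinder property}: should the area of $A\times[0,1]$ equal the length of the planar set $A$? Randolph \cite{Ran} studied this for Carath\'eodory measure. Examples of Besicovitch and Moran \cite{BM} and of Freilich \cite{Fre} show that equality cannot be expected for irregular sets. The theorem of Ernst and Freilich says that, for Hausdorff measure, one of the two inequalities survives.

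For arbitrary factors, lower bounds go back to \cite{BM} and to Marstrand \cite{Mar}. The general form, found in \cite[2.10.25--2.10.27]{Fed} and extended to metric spaces by Howroyd \cite{How}, reads
\begin{equation}\label{eq:classical}
  c(s,t)\ \ge\ \frac{h_{s+t}(1)}{h_s(1)\,h_t(1)}.
\end{equation}
This amounts to bounding a covering set by the product of its two projections. The right-hand side equals $\pi/4$ for $s=t=1$, and is of order $\sqrt{s}\,2^{-s}$ for large $s=t$.

\subsection{Outline}
Section~\ref{sec:admissible} translates the problem into an isodiametric problem for products of measures, and Section~\ref{sec:templates} introduces finite models for such measures. The main theorems are stated in Section~\ref{sec:main}, and the self-similar case in Section~\ref{sec:self-similar}. Section~\ref{sec:examples} contains examples, among them the pentagon on which the counterexample rests. The longer proofs are collected in Section~\ref{sec:proofs}. In Section~\ref{sec:conclusion}, we compare our bounds with the earlier ones and list some remaining questions.

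\section{Admissible measures}
\label{sec:admissible}

\begin{defn}[Admissible measure]
A finite Borel measure $\mu$ on $\R^m$ with bounded support is \emph{$s$-admissible} if $\mu(U)\le h_s(|U|^2)$ for every bounded Borel set $U$.
\end{defn}

The next two propositions show that \eqref{eq:product-c} is governed by the mass which a product of admissible measures can give to a set of prescribed diameter.

\begin{prop}\label{prop:sufficient}
Let $c>0$. Suppose that
\begin{equation}\label{eq:isodiametric}
  c\,(\mu\times\nu)(W)\le h_{s+t}(|W|^2)
\end{equation}
for all $s$-admissible $\mu$ on $\R^m$, all $t$-admissible $\nu$ on $\R^n$, and all compact $W\subseteq\R^m\times\R^n$. Then \eqref{eq:product-c} holds for all Borel sets $A\subseteq\R^m$, $B\subseteq\R^n$ with $\HH^s(A),\HH^t(B)<\infty$.
\end{prop}

\begin{proof}
We use the upper convex density theorem (\cite[Theorem~2.3]{Fal} or \cite[2.10.18]{Fed}). It states that for $\HH^s$-almost every $x\in A$, the upper limit of $\HH^s(A\cap U)/h_s(|U|^2)$, taken over sets $U\ni x$ with $|U|\to0^+$, is at most $1$.

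Fix $\varepsilon>0$. Let $A_\delta$ be the set of $x\in A$ such that $\HH^s(A\cap U)\le(1+\varepsilon)h_s(|U|^2)$ for all open $U\ni x$ with $|U|<\delta$. These sets are relatively closed in $A$, and they increase to almost all of $A$ as $\delta\to0^+$. Up to a null set, $A$ is therefore a countable disjoint union of Borel sets $A^i$, each of which lies in some $A_\delta$ and has diameter less than that $\delta$. By passing to small open neighborhoods of $U\cap A^i$, we see that the restriction of $(1+\varepsilon)^{-1}\HH^s$ to $A^i$ is $s$-admissible.

Decompose $B$ into sets $B^j$ in the same way. Applying \eqref{eq:isodiametric} to the closures of the members of a cover of $A^i\times B^j$ gives
\[
  \HH^{s+t}(A^i\times B^j)\ge c\,(1+\varepsilon)^{-2}\,\HH^s(A^i)\HH^t(B^j).
\]
Now sum over $i$ and $j$, and let $\varepsilon\to0^+$.
\end{proof}

We call $A$ a \emph{homogeneous self-similar set} if it is the attractor of finitely many maps $x\mapsto\theta x+p$, with a common ratio $\theta\in(0,1)$, under which the images of $A$ are disjoint.

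\begin{prop}\label{prop:necessary}
Let $m>s$, $n>t$ and $c>0$. Suppose that \eqref{eq:isodiametric} fails for some $s$-admissible $\mu$ on $\R^m$, some $t$-admissible $\nu$ on $\R^n$, and some compact $W$. Then there are compact sets $A\subseteq\R^m$, $B\subseteq\R^n$ with $0<\HH^s(A),\HH^t(B)<\infty$ and
\begin{equation}\label{eq:violation}
  \HH^{s+t}(A\times B)<c\,\HH^s(A)\HH^t(B).
\end{equation}
If $s=t$ and $\mu=\nu$, then one can take $A=B$ to be a homogeneous self-similar set.
\end{prop}

The proof is a Cantor construction of a classical kind, and is given in Section~\ref{sec:proof-necessary}.

\section{Templates and compatible relations}
\label{sec:templates}

Our admissible measures will be carried by finitely many balls lying in mutually orthogonal subspaces, as in Lenz's construction for the unit distance problem (see \cite{Erd}). The largest distance between two such balls can be smaller than the diameter of either one. The following definition records these distances.

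\begin{defn}[Template]\label{def:template}
A \emph{template} is a finite set $I$ in which every index $i$ has a \emph{weight} $w_i>0$, a \emph{level} $\lambda_i>0$, and a \emph{center} $p_i$ in a fixed Euclidean space. Its \emph{matrix} is given by
\[
  f_{ii}:=\lambda_i,\qquad
  f_{ij}:=\tfrac14(\lambda_i+\lambda_j)+|p_i-p_j|^2\quad(i\ne j).
\]
The template is \emph{$s$-admissible} if
\begin{equation}\label{eq:template-admissible}
  \sum_{i\in J}w_i\le h_s\Big(\max_{i,j\in J}f_{ij}\Big)
  \qquad\text{for every nonempty } J\subseteq I.
\end{equation}
\end{defn}

\begin{defn}[Compatible relation]
Let $I$ and $I'$ be templates with weights $w,w'$ and matrices $f,g$. A set $R\subseteq I\times I'$ is a \emph{compatible relation} if
\[
  f_{ii'}+g_{jj'}\le1\qquad\text{for all }(i,j),(i',j')\in R,
\]
the case $(i,j)=(i',j')$ included. Its \emph{weight} is $w(R):=\sum_{(i,j)\in R}w_iw'_j$.
\end{defn}

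\begin{prop}\label{prop:template}
Let $R$ be a compatible relation between an $s$-admissible and a $t$-admissible template, and suppose that $c\,w(R)>h_{s+t}(1)$. Then \eqref{eq:violation} holds for some compact subsets $A,B$ of Euclidean spaces with $0<\HH^s(A),\HH^t(B)<\infty$. In particular,
\[
  c(s,t)\le h_{s+t}(1)/w(R).
\]
If $s=t$ and the two templates coincide, then one can take $A=B$ to be a homogeneous self-similar set.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ and an integer $q>s$. Enlarge the space of the centers by mutually orthogonal copies $E_i$ of $\R^q$, one for each $i\in I$. Let $K_i\subseteq p_i+E_i$ be the closed $q$-dimensional ball with center $p_i$ and diameter $\sqrt{\lambda_i}$, and let $\sigma_i$ be the uniform probability measure on $K_i$. For $i\neq j$, $x\in K_i$ and $x'\in K_j$,
\begin{equation}\label{eq:pythagoras}
  |x-x'|^2=|x-p_i|^2+|x'-p_j|^2+|p_i-p_j|^2.
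\end{equation}
Hence $|x-x'|^2\le f_{ij}$ for $x\in K_i$ and $x'\in K_j$, whether or not $i=j$.

Let $U$ be a Borel set of diameter $d$, and put $J:=\{i:\sigma_i(U)>(1-\delta)^q\}$. The isodiametric inequality in $\R^q$ gives
\[
  \sigma_i(U)\le(d/\sqrt{\lambda_i})^q\qquad\text{for all } i\in I.
\]
For $i\in J$, it follows that $d^2\ge(1-\delta)^2\lambda_i$. Moreover, $U\cap K_i$ then contains a point at distance at least $(1-\delta)\sqrt{\lambda_i}/2$ from $p_i$. By \eqref{eq:pythagoras}, we have $d^2\ge(1-\delta)^2f_{ij}$ for all $i,j\in J$, and so \eqref{eq:template-admissible} yields
\[
  \sum_{i\in J}w_i\sigma_i(U)\le(1-\delta)^{-s}h_s(d^2).
\]
For $i\notin J$, on the other hand,
\[
  \sigma_i(U)\le\min\{1-\delta,\ d/\sqrt{\lambda_i}\}^q\le(1-\delta)^{q-s}\lambda_i^{-s/2}d^s.
\]
Given $\varepsilon>0$, we choose first $\delta$ small and then $q$ large. The last two estimates show that $\mu:=(1+\varepsilon)^{-1}\sum_iw_i\sigma_i$ is $s$-admissible.

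Construct balls $K'_j$ and a $t$-admissible measure $\nu$ from the second template in the same way. The compact set $W:=\bigcup_{(i,j)\in R}K_i\times K'_j$ satisfies $|W|\le1$ and $(\mu\times\nu)(W)\ge(1+\varepsilon)^{-2}w(R)$. For small $\varepsilon$ it violates \eqref{eq:isodiametric}, and Proposition~\ref{prop:necessary} applies.
\end{proof}

\section{Product inequalities for arbitrary sets}
\label{sec:main}

We can now state the main results. Their proofs appear in Section~\ref{sec:proofs}.

\begin{theorem}[Failure of the product inequality]\label{thm:failure}
For all $s,t>0$, there are integers $m,n$ and compact sets $A\subseteq\R^m$, $B\subseteq\R^n$ with $0<\HH^s(A),\HH^t(B)<\infty$ such that
\[
  \HH^{s+t}(A\times B)<\HH^s(A)\,\HH^t(B).
\]
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $s,t>0$, and let $A\subseteq\R^m$, $B\subseteq\R^n$ be Borel sets with $\HH^s(A),\HH^t(B)<\infty$.

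\emph{One factor on a line.} If $n=1$, then the product inequality \eqref{eq:product} holds.

\emph{Arbitrary factors.} For every $n$, the inequality \eqref{eq:product-c} holds with the constant
\begin{equation}\label{eq:c0}
  c_0(s,t):=h_{s+t}(1)\Big/\int_0^1h_s(1-\lambda/2)\,dh_t(\lambda).
\end{equation}
This constant is larger than $2^{-t/2}$, and larger than the right-hand side of \eqref{eq:classical}.
\end{theorem}

The first part is sharp; see Section~\ref{sec:line}. Since $c(s,t)=c(t,s)$, the second part gives the lower bound in \eqref{eq:two-sided}. The upper bound is our third theorem.

\begin{theorem}[Exponential decay]\label{thm:exponential}
There are absolute constants $C,\delta>0$ such that $c(s,t)\le Ce^{-\delta\min\{s,t\}}$ for all $s,t>0$.
\end{theorem}

\section{Product inequalities for self-similar sets}
\label{sec:self-similar}

If $A$ is a homogeneous self-similar set of dimension $s$, then $A\times A$ is one of dimension $2s$. Both sets are Ahlfors regular, and their Hausdorff measures are constant multiples of the natural probability measures. Even this much regularity does not restore \eqref{eq:product}.

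\begin{theorem}[The self-similar case]\label{thm:self-similar}
For every $s>0$, there is a homogeneous self-similar set $A$ of dimension $s$, in some Euclidean space, such that
\[
  \HH^{2s}(A\times A)<\HH^s(A)^2.
\]
\end{theorem}

This is proved together with Theorem~\ref{thm:failure} in Section~\ref{sec:proof-failure}.

\section{Examples}
\label{sec:examples}

\subsection{Subsets of the line}\label{sec:line}
Let $0<s,t<1$. Let $\mu$ be the symmetric measure on $[-\frac12,\frac12]$ with $\mu([-r,r])=h_s(4r^2)$ for $0\le r\le\frac12$. Its density decreases in $|x|$, so $\mu$ is $s$-admissible. Define $\nu$ in the same way from $t$.

By \eqref{eq:beta}, the disk $W$ of diameter $1$ about the origin has $(\mu\times\nu)(W)=h_{s+t}(1)$. Thus Proposition~\ref{prop:necessary} applies with $m=n=1$ and any $c>1$. Together with Theorem~\ref{thm:lower}, this shows that the best constant in \eqref{eq:product-c} for $A,B\subseteq\R$ is exactly $1$.

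\subsection{The pentagon}\label{sec:pentagon}
The \emph{pentagon of level $\lambda$} is a template indexed by $\Z/5\Z$. All five indices have level $\lambda$ and the same weight. Their centers are the consecutive vertices of a regular pentagon of circumradius $\sqrt{\lambda/6}$ about the origin. The squared side and squared diagonal of this polygon are $(5\mp\sqrt5)\lambda/12$. Hence
\begin{equation}\label{eq:pentagon}
  f_{ii}=\lambda,\qquad f_{i,i\pm1}=\kappa_-\lambda,\qquad f_{i,i\pm2}=\kappa\lambda,
\end{equation}
where
\[
  \kappa_-:=\frac{11-\sqrt5}{12}=0.7303\ldots,\qquad
  \kappa:=\frac{11+\sqrt5}{12}=1.1030\ldots,\qquad
  \kappa_-+\kappa=\frac{11}{6}.
\]

Two adjacent indices have $\max f_{ij}=\lambda$, while any three indices have $\max f_{ij}=\kappa\lambda$. For two pentagons of level $\frac12$, a compatible relation of the form $J\times J'$ therefore has at most four elements. However,
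\begin{equation}\label{eq:shannon}
  S:=\{(i,2i):i\in\Z/5\Z\}
\end{equation}
has five elements and is compatible too. Indeed, for $i\ne i'$, exactly one of the pairs $\{i,i'\}$ and $\{2i,2i'\}$ is adjacent. The set $S$ is Shannon's zero-error code of length two for the pentagon \cite{Sha}.

\subsection{Sets of finite length}\label{sec:length}
For $s=t=1$, we have $h_1(\lambda)=\sqrt\lambda$ and $h_2(1)=\pi/4$. The integral in \eqref{eq:c0} equals $\int_0^1\sqrt{1-x^2/2}\,dx=(2+\pi)/(4\sqrt2)$. Combining this with Remark~\ref{rem:numerical} below, we obtain
\[
  0.864<\frac{\sqrt2\,\pi}{2+\pi}\le c(1,1)<0.99995.
\]

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:necessary}}
\label{sec:proof-necessary}

\subsubsection{Smoothing and discretizing}
Convolution with a compactly supported probability density preserves admissibility. We convolve $\mu$ and $\nu$ with bounded densities of small support, and replace $W$ by a small open neighborhood. We may thus assume that $\mu$ and $\nu$ have bounded densities, that $W$ is bounded and open, and that
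\[
  c_1:=\frac{h_{s+t}(|W|^2)}{(\mu\times\nu)(W)}<c.
\]
Let $a$ and $b$ be the total masses of $\mu$ and $\nu$. Choose $M$ so that both supports lie within distance $M-1$ of the origin.

For each large $N$, we choose a set $P_N$ of $N$ points as follows. Tile $\R^m$ by cubes $Q$ of side $N^{-1/(2m)}$. Round the numbers $N\mu(Q)/a$ up or down to integers with sum $N$. Place that many points on a regular grid in the concentric cube of half the side of $Q$.

The points of $P_N$ lie within distance $M$ of the origin. Since $\mu$ has bounded density, their mutual distances are at least $c_2N^{-1/m}$, with $c_2>0$ independent of $N$. The measures $\mu_N:=\frac aN\sum_{p\in P_N}\delta_p$ converge weakly to $\mu$. We claim that, as $N\to\infty$,
\begin{equation}\label{eq:discrete}
  \mu_N(P)\le(1+o(1))\,h_s(|P|^2)
\end{equation}
uniformly over all $P\subseteq P_N$ with at least two points.

The separation of the points gives $\mu_N(P)\le C_1|P|^m$, with $C_1$ independent of $N$ and $P$. As $m>s$, this proves \eqref{eq:discrete} when $|P|\le d_0$, for some fixed $d_0>0$. If \eqref{eq:discrete} failed along a sequence of sets $P$ with $|P|\ge d_0$, we could assume that they converge in the Hausdorff metric to a compact set $U$. Then
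\[
  \limsup\mu_N(P)\le\mu(U)\le h_s(|U|^2)=\lim h_s(|P|^2),
\]
which is a contradiction. This proves the claim. Define $P'_N$ and $\nu_N$ in the same way from $\nu$.

\subsubsection{The two factors}
Let $\theta\in(0,\frac12)$ be small. Put
\[
  \theta_k:=\theta^k,\qquad N_k:=\lceil\theta_k^{-s}\rceil,\qquad
  N'_k:=\lceil\theta_k^{-t}\rceil,\qquad r_k:=\theta_1\cdots\theta_k,\qquad r_0:=1.
\]
If $s=t$ and $\mu=\nu$, we instead choose $\theta$ with $\theta^{-s}$ an integer, and put $\theta_k:=\theta$ for all $k$. From now on, $o(1)$ refers to $\theta\to0^+$ and is uniform in $k$. In both cases,
\begin{equation}\label{eq:counts}
  N_1\cdots N_k\,r_k^s=1+o(1),\qquad N'_1\cdots N'_k\,r_k^t=1+o(1).
\end{equation}
Define the compact sets
\[
  A:=\Big\{\sum_{k\ge1}r_{k-1}p_k:p_k\in P_{N_k}\Big\},\qquad
  B:=\Big\{\sum_{k\ge1}r_{k-1}p'_k:p'_k\in P'_{N'_k}\Big\}.
\]

A \emph{cylinder of order $k$} in $A$ is obtained by fixing the digits $p_1,\dots,p_k$. It lies within distance $2Mr_k$ of the corresponding partial sum. Since $m>s$, we have $\theta_k=o(N_k^{-1/m})$, and so distinct cylinders of the same order are disjoint. In particular, in the special case above, $A=B$ is a homogeneous self-similar set.

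Let $\mu_A$ be the measure which gives mass $a/(N_1\cdots N_k)$ to each cylinder of order $k$. It has no atoms. Suppose that $U\subseteq A$ is a Borel set with at least two points. Let $k$ be the first position at which the digits of its points do not all agree, and let $P\subseteq P_{N_k}$ be the set of digits occurring there. Then
\[
  |U|\ge r_{k-1}(|P|-4M\theta_k)\ge(1-o(1))\,r_{k-1}|P|.
\]
By \eqref{eq:discrete} and \eqref{eq:counts},
\[
  \mu_A(U)\le\frac{\mu_{N_k}(P)}{N_1\cdots N_{k-1}}\le(1+o(1))\,h_s(|U|^2).
\]
Hence $\HH^s(A)\ge(1-o(1))a$. The covers by cylinders show that $\HH^s(A)<\infty$. In the same way we obtain a measure $\mu_B$ of mass $b$ on $B$, and $(1-o(1))b\le\HH^t(B)<\infty$.

\subsubsection{Covering the product}
Let $Z$ be a product of two cylinders of order $k-1$. Let $Z^*$ be the set of points of $Z$ whose $k$th digits satisfy $(p_k,p'_k)\in W$. Then $|Z^*|\le r_{k-1}(|W|+8M\theta)$. Since $W$ is open, weak convergence and \eqref{eq:counts} give
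\[
  (\mu_A\times\mu_B)(Z^*)\ge(1-o(1))\,r_{k-1}^{s+t}\,(\mu\times\nu)(W).
\]
Consequently,
\begin{equation}\label{eq:good}
  h_{s+t}(|Z^*|^2)\le(1+o(1))\,c_1\,(\mu_A\times\mu_B)(Z^*).
\end{equation}
Also, the proportion of pairs $(p_k,p'_k)$ lying in $W$ is at least some fixed $c_3>0$.

Fix $k<\ell$, and classify the points of $A\times B$ by the first position $j\in(k,\ell]$ at which $(p_j,p'_j)\in W$. The points having such a position are covered by pairwise disjoint sets of the form $Z^*$. By \eqref{eq:good}, these contribute at most $(1+o(1))c_1ab$ to the covering sum.

The remaining points lie in a proportion at most $(1-c_3)^{\ell-k}$ of the products of cylinders of order $\ell$. By \eqref{eq:counts}, their contribution tends to $0$ as $\ell\to\infty$. All the covering sets have diameter $O(r_k)$. Letting $\ell\to\infty$ and then $k\to\infty$, we get
\[
  \HH^{s+t}(A\times B)\le(1+o(1))\,c_1ab\le(1+o(1))\,c_1\,\HH^s(A)\HH^t(B).
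\]
As $c_1<c$, this gives \eqref{eq:violation} for small $\theta$. \qed

\subsection{Proof of Theorems~\ref{thm:failure} and~\ref{thm:self-similar}}
\label{sec:proof-failure}

By Proposition~\ref{prop:template}, it suffices to find an $s$-admissible template, a $t$-admissible template, and a compatible relation $R$ between them with $w(R)>h_{s+t}(1)$. The two templates must coincide when $s=t$.

\begin{remark}[The idea of the construction]
Take two templates with all centers at the origin, and with levels distributed according to $dh_s$ and $dh_t$. Relate two indices when their levels sum to at most $1$. By \eqref{eq:beta}, the weight of this relation can be brought arbitrarily close to $h_{s+t}(1)$.

We now trade a small part of each template for pentagons. As far as admissibility is concerned, a pentagon of level $\lambda$ counts as two indices of level $\lambda$ and three of level $\kappa\lambda$. It can be paired with an ordinary index of the other template in exactly the same way. When two pentagons meet, however, \eqref{eq:shannon} supplies five pairs where this count predicts four.
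\end{remark}

\subsubsection{The templates}
For $\eta>0$, let $\omega$ be $\eta$ times Lebesgue measure on $(\frac{12}{25},\frac{13}{25}]$. Let $\omega'$ be its image under $\lambda\mapsto\kappa\lambda$. Choose $\eta$ so small that
\begin{equation}\label{eq:xi}
  \xi_s:=dh_s-2\omega-3\omega'\qquad\text{and}\qquad\xi_t:=dh_t-2\omega-3\omega'
\end{equation}
are nonnegative measures on $(0,1]$.

Let $L$ be a positive multiple of $25$, and write $D_k:=(\frac{k-1}{L},\frac kL]$. For each $k=1,\dots,L$, the first template has the following two \emph{components}, where components of weight zero are omitted:
\begin{itemize}
\item a \emph{simple} component, which is a single index of level $k/L$, weight $\xi_s(D_k)$ and center $0$;
\item a pentagon of level $k/L$, with weight $\omega(D_k)$ on each of its five indices.
\end{itemize}
The centers of different pentagons are placed in mutually orthogonal planes through the origin. Every pentagon has its level in $(\frac{12}{25},\frac{13}{25}]$. If $i$ and $i'$ belong to different components, then $|p_i-p_{i'}|^2=|p_i|^2+|p_{i'}|^2$, and so
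\begin{equation}\label{eq:cross}
  f_{ii'}\le\big(\tfrac14+\tfrac16\big)(\lambda_i+\lambda_{i'})=\tfrac5{12}(\lambda_i+\lambda_{i'}).
\end{equation}

Let $J$ be a nonempty set of indices, and put $\Lambda:=\max_{i,j\in J}f_{ij}$. Every component meeting $J$ has level at most $\Lambda$. Every pentagon with more than two indices in $J$ has level at most $\Lambda/\kappa$. Since the levels are the right endpoints of the intervals $D_k$,
\[
  \sum_{i\in J}w_i\le\xi_s((0,\Lambda])+2\omega((0,\Lambda])+3\omega'((0,\Lambda])\le h_s(\Lambda).
\]
Thus the template is $s$-admissible. The second template is defined in the same way from $\xi_t$, and is $t$-admissible.

\subsubsection{The relation}
Let $P$ be a component of the first template, of level $\lambda$, and let $Q$ be a component of the second, of level $\lambda'$. If $\lambda+\lambda'>1$, put $R_{PQ}:=\emptyset$. If $\lambda+\lambda'\le1$, define $R_{PQ}\subseteq P\times Q$ as follows.
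\begin{enumerate}
\item If $P$ and $Q$ are simple, then $R_{PQ}:=P\times Q$.
\item If $P$ is a pentagon and $Q$ is simple, then $R_{PQ}:=P\times Q$ when $\kappa\lambda+\lambda'\le1$, and $R_{PQ}:=\{0,1\}\times Q$ otherwise.
\item If $P$ is simple and $Q$ is a pentagon, we use (2) with the roles exchanged.
\item If $P$ and $Q$ are pentagons, then $R_{PQ}$ is the set $S$ of \eqref{eq:shannon}.
\end{enumerate}
Let $R$ be the union of the sets $R_{PQ}$. To check that $R$ is compatible, take $(i,j)\in R_{PQ}$ and $(i',j')\in R_{P'Q'}$.

Suppose first that $P=P'$ and $Q=Q'$. In cases (1)--(3), the bound $f_{ii'}+g_{jj'}\le1$ is immediate from \eqref{eq:pentagon}. In case (4), the sum equals $\lambda+\lambda'\le1$ if $i=i'$. Otherwise it is at most $(\kappa_-+\kappa)\cdot\frac{13}{25}=\frac{143}{150}$.

Suppose next that $P=P'$ and $Q\ne Q'$. Both $Q$ and $Q'$ have level at most $1-\lambda$, so \eqref{eq:cross} gives $g_{jj'}\le\frac56(1-\lambda)$. If $P$ is simple, then $f_{ii'}=\lambda$ and we are done. If $P$ is a pentagon, then
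\[
  f_{ii'}+g_{jj'}\le\kappa\lambda+\tfrac56(1-\lambda)\le\tfrac56+\big(\kappa-\tfrac56\big)\tfrac{13}{25}<0.98.
\]
The case $P\ne P'$, $Q=Q'$ is symmetric.

Finally, if $P\ne P'$ and $Q\ne Q'$, then the four levels sum to at most $2$, and \eqref{eq:cross} gives $f_{ii'}+g_{jj'}\le\frac56$.

\subsubsection{The weight of the relation}
For finite measures $\sigma,\sigma'$ on $(0,1]$, write
\[
  [\sigma,\sigma']:=(\sigma\times\sigma')\{(\lambda,\lambda'):\lambda+\lambda'\le1\}.
\]
All the measures in \eqref{eq:xi} are absolutely continuous. Hence the effect of rounding the levels disappears as $L\to\infty$, and cases (1)--(4) give
\[
  \lim_{L\to\infty}w(R)=[\xi_s,\xi_t]+[2\omega+3\omega',\xi_t]+[\xi_s,2\omega+3\omega']+5[\omega,\omega].
\]
Since $(\kappa+1)\cdot\frac{12}{25}>1$, we have $[\omega',\omega]=[\omega,\omega']=[\omega',\omega']=0$. Therefore \eqref{eq:beta} and \eqref{eq:xi} give
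\[
  h_{s+t}(1)=[dh_s,dh_t]=[\xi_s,\xi_t]+[2\omega+3\omega',\xi_t]+[\xi_s,2\omega+3\omega']+4[\omega,\omega].
\]
Subtracting, we obtain
\begin{equation}\label{eq:gain}
  \lim_{L\to\infty}w(R)=h_{s+t}(1)+[\omega,\omega]=h_{s+t}(1)+\frac{\eta^2}{1250}.
\end{equation}
Thus $w(R)>h_{s+t}(1)$ for large $L$, and both theorems follow. \qed

\begin{remark}\label{rem:numerical}
For $s=t=1$, one may take $\eta=0.24$. Indeed, $\omega$ and $\omega'$ have disjoint supports in $(0,0.5736]$, where the density of $dh_1$ exceeds $0.66$. The densities of $2\omega$ and $3\omega'$ are $0.48$ and $0.72/\kappa<0.66$. By \eqref{eq:gain},
\[
  c(1,1)\le\Big(1+\frac4\pi\cdot\frac{0.24^2}{1250}\Big)^{-1}<0.99995.
\]
\end{remark}

\subsection{Proof of Theorem~\ref{thm:lower}}

We verify the hypothesis of Proposition~\ref{prop:sufficient}. Let $\mu$ be $s$-admissible, let $\nu$ be $t$-admissible, and let $W$ be compact. Admissible measures have no atoms, so by scaling we may assume $|W|=1$.

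Write $W_x:=\{y:(x,y)\in W\}$. For $0<\lambda\le1$, let $F_\lambda$ be the compact set of all $x$ with $|W_x|^2\ge\lambda$. Since $\nu(W_x)\le h_t(|W_x|^2)$, Fubini's theorem gives
\begin{equation}\label{eq:layers}
  (\mu\times\nu)(W)\le\int_0^1\mu(F_\lambda)\,dh_t(\lambda).
\end{equation}
Let $x,x'\in F_\lambda$. Choose $y_1,y_2\in W_x$ and $y'_1,y'_2\in W_{x'}$ with $|y_1-y_2|^2\ge\lambda$ and $|y'_1-y'_2|^2\ge\lambda$.

If $n=1$, we may assume $y_1<y_2$ and $y'_1<y'_2$. Then $(y_2-y'_1)+(y'_2-y_1)\ge2\sqrt\lambda$, so one of the two terms is at least $\sqrt\lambda$. As $|W|=1$, this forces $|x-x'|^2\le1-\lambda$. Hence $\mu(F_\lambda)\le h_s(1-\lambda)$. By \eqref{eq:layers} and \eqref{eq:beta}, $(\mu\times\nu)(W)\le h_{s+t}(1)$, which proves the first part.

For general $n$, we use the identity
\[
  \frac14\sum_{i,j=1}^2|y_i-y'_j|^2
  =\Big|\frac{y_1+y_2}2-\frac{y'_1+y'_2}2\Big|^2+\frac{|y_1-y_2|^2+|y'_1-y'_2|^2}{4}.
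\]
The right-hand side is at least $\lambda/2$, so $|x-x'|^2\le1-\lambda/2$. Hence $\mu(F_\lambda)\le h_s(1-\lambda/2)$, and \eqref{eq:layers} gives \eqref{eq:isodiametric} with $c=c_0(s,t)$.

The integral in \eqref{eq:c0} is less than $h_s(1)h_t(1)$. It is also less than
\[
  \int_0^2h_s(1-\lambda/2)\,dh_t(\lambda)=2^{t/2}h_{s+t}(1).
\]
These two observations give the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:exponential}}

We replace the pentagon by a large configuration with a much stronger Ramsey property.

\begin{lemma}\label{lem:ramsey}
Let $\rho:=1/800$ and $k:=10^5$. For an integer $d$, put $N:=\lceil e^{8\rho^2d}\rceil$ and $u:=e^{-\rho^2d/10}$. If $d$ is large, there are unit vectors $v_1,\dots,v_N\in\R^d$ whose inner products $\tau_{ij}:=\langle v_i,v_j\rangle$ have the following properties.
\begin{enumerate}
\item[(i)] Every set of more than $3uN$ indices contains a pair $i\ne j$ with $\tau_{ij}\le-\rho$.
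\item[(ii)] Every set of $k$ indices contains a pair $i\neq j$ with $|\tau_{ij}|\le\rho/4$.
\end{enumerate}
\end{lemma}

Random samples with a property like (i) were studied by Feige, Langberg and Schechtman \cite{FLS}. Our proof of (i) uses the method of Kleitman and Winston \cite{KW}. We need two facts about the uniform measure $\PP$ on the cube $\{\pm1\}^d$.

\emph{Reverse hypercontractivity} \cite{MORSS}. Let $0\le r<1$. Let $x,y$ be uniform points of the cube such that the pairs $(x_l,y_l)$ are independent and $\EE x_ly_l=r$. If $\PP(F)=\PP(F')=p$, then the event $\{x\in F,\ y\in F'\}$ has probability at least $p^{2/(1-r)}$.

\emph{Bonami's inequality} \cite{Bon}. A polynomial $Z$ of degree two in independent uniform signs satisfies $\|Z\|_p\le(p-1)\|Z\|_2$ for $p\ge2$.

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
Let $x^1,\dots,x^N$ be independent uniform points of the cube, and put $v_i:=x^i/\sqrt d$. We show that each property holds with probability tending to $1$ as $d\to\infty$.

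(i) Call two points $x,y$ of the cube \emph{adjacent} if $\langle x,y\rangle\le-\rho d$, and put $\beta:=e^{-7\rho^2d}$. We claim that, for large $d$,
\begin{equation}\label{eq:supersaturation}
  \PP(F)\ge u\quad\Longrightarrow\quad
  (\PP\times\PP)\{(x,y)\in F\times F: x,y\text{ adjacent}\}\ge\beta.
\end{equation}

To see this, let $(x,y)$ have density $\prod_l(1-2\rho x_ly_l)$ with respect to $\PP\times\PP$. Apply reverse hypercontractivity to $(x,-y)$ and the sets $F,-F$, with $r=2\rho$. It shows that $x,y\in F$ with probability at least $u^4=e^{-0.4\rho^2d}$. By Hoeffding's inequality, the event
\[
  -3\rho d\le\langle x,y\rangle\le-\rho d
\]
fails with probability at most $2e^{-\rho^2d/2}$, which is at most $u^4/2$ for large $d$. On this event, $x$ and $y$ are adjacent, and the density is at most $e^{-2\rho\langle x,y\rangle}\le e^{6\rho^2d}$. The product measure in \eqref{eq:supersaturation} is therefore at least $\frac12e^{-6.4\rho^2d}\ge\beta$, as claimed.

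For a set $T$ of indices, let $V(T)$ be the set of points of the cube that are adjacent to no $x^i$ with $i\in T$. Let $F(T)$ be the set of those $x\in V(T)$ whose neighbors in $V(T)$ have total measure less than $\beta$. By \eqref{eq:supersaturation}, we have $\PP(F(T))<u$.

Let $J$ be a set of indices with no adjacent pair. Start from $T=\emptyset$, and add an index $j\in J$ to $T$ as long as there is one with $x^j\notin F(T)$. The points $x^j$, $j\in J$, always remain in $V(T)$. Hence each step lowers $\PP(V(T))$ by at least $\beta$. The process therefore ends with $\#T\le1/\beta$ and $x^j\in F(T)$ for all $j\in J$.

For fixed $T$, the points $x^j$ with $j\notin T$ are independent of $F(T)$. By Chernoff's bound, more than $2uN$ of them lie in $F(T)$ with probability at most $e^{-uN/3}$. There are at most $(N+1)^{1/\beta}$ sets $T$ with $\#T\le1/\beta$. Since $uN\ge e^{7.9\rho^2d}$ and $1/\beta=e^{7\rho^2d}$, the union bound tends to $0$. Outside the exceptional event, every such $J$ satisfies $\#J\le2uN+1/\beta\le3uN$.

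(ii) Fix $k$ indices, and signs $\epsilon_{ij}=\pm1$ for the pairs $i<j$ among them. The variables
\[
  Z_l:=\frac1k\sum_{i<j}\epsilon_{ij}\,x^i_l\,x^j_l,\qquad l=1,\dots,d,
\]
are independent, and $\|Z_l\|_2\le1$. By Bonami's inequality, $\EE|Z_l|^p\le p^p$ for all integers $p\ge1$. Hence
\[
  \EE e^{Z_l/6}\le\sum_{p\ge0}(e/6)^p\le2.
\]
If $\epsilon_{ij}\tau_{ij}>\rho/4$ for all these pairs, then $\sum_lZ_l>(k-1)\rho d/8$. By Markov's inequality, this has probability at most $2^de^{-(k-1)\rho d/48}$. There are at most $N^k2^{k^2}$ choices of indices and signs, and
\[
  \log2+8k\rho^2-\frac{(k-1)\rho}{48}<0.70+1.25-2.60<0.
\]
Thus the union bound again tends to $0$.
\end{proof}

We now prove the theorem. By symmetry, we may assume $t\le s$. Since $c(s,t)<1$, we may also assume that $t$ is large. Put
\[
  \lambda:=\frac s{s+t},\qquad\lambda':=\frac t{s+t},\qquad\gamma:=\frac{\rho^2}{32}.
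\]
Let $d$ be the largest integer for which $N\le(1+\gamma)^{t/2}$. Then $d$ is at least an absolute positive multiple of $t$, and Lemma~\ref{lem:ramsey} applies.

\subsubsection{The templates}
Both templates are indexed by $\{1,\dots,N\}$. All levels in the first equal $\lambda$, and all levels in the second equal $\lambda'$. Let $e_1,\dots,e_N$ be an orthonormal basis of $\R^N$. The centers are
\[
  p_i:=\Big(\sqrt{\lambda'\rho/8}\;v_i,\ z\,e_i\Big),\qquad
  p'_i:=\Big(\sqrt{\lambda'/8}\;v_i\otimes v_i,\ z'e_i\Big),
\]
where
\[
  2z^2=\frac\lambda2-\frac{\lambda'\rho}4-\frac{\lambda'\rho^2}8>0,\qquad
  2z'^2=\frac{\lambda'}4+\frac{\lambda'\rho^2}{16}.
\]
The tensor squares make orthogonal vectors the farthest apart, a device used by Kahn and Kalai \cite{KK} for Borsuk's problem. For $i\ne j$, the two matrices are
\[
  f_{ij}=\lambda-\frac{\lambda'\rho}4\Big(\tau_{ij}+\frac\rho2\Big),\qquad
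  g_{ij}=\lambda'+\frac{\lambda'}4\Big(\frac{\rho^2}4-\tau_{ij}^2\Big).
\]
It follows that
\[
  f_{ij}+g_{ij}=1-\frac{\lambda'}4\Big(\tau_{ij}+\frac\rho2\Big)^2\le1.
\]
Since also $f_{ii}+g_{ii}=1$, the diagonal $R:=\{(i,i):1\le i\le N\}$ is a compatible relation.

\subsubsection{The weights}
Put $w_i:=h_s(\lambda)/(3uN)$ and $w'_i:=h_t(\lambda')/k$. Note that $3uN\ge1$.

In the first template, a set $J$ with $\#J\le3uN$ has weight at most $h_s(\lambda)$, so it satisfies \eqref{eq:template-admissible}. By Lemma~\ref{lem:ramsey}(i), any larger set contains a pair with $f_{ij}\ge\lambda+\gamma\lambda'$. Its weight is at most
\[
  Nh_s(\lambda)\le(1+\gamma)^{t/2}h_s(\lambda)\le\Big(1+\frac{\gamma t}s\Big)^{s/2}h_s(\lambda)=h_s(\lambda+\gamma\lambda'),
\]
where we used Bernoulli's inequality and $s\ge t$. Hence the first template is $s$-admissible.

In the second template, a set with fewer than $k$ indices has weight at most $h_t(\lambda')$. By Lemma~\ref{lem:ramsey}(ii), any other set contains a pair with $g_{ij}\ge(1+\gamma)\lambda'$. Its weight is at most $Nh_t(\lambda')\le h_t((1+\gamma)\lambda')$. Hence the second template is $t$-admissible.

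\subsubsection{The resulting bound}
We have $w(R)=h_s(\lambda)h_t(\lambda')/(3uk)$. Stirling's formula gives $\sqrt{2\pi x}\le\Gamma(1+x)(e/x)^x\le e\sqrt x$ for $x\ge1$, and therefore
\[
  \frac{h_{s+t}(1)}{h_s(\lambda)h_t(\lambda')}
  =\frac{\Gamma(1+\frac s2)\,\Gamma(1+\frac t2)}{\Gamma(1+\frac{s+t}2)\,\lambda^{s/2}\,(\lambda')^{t/2}}
  \le3\sqrt t.
\]
Proposition~\ref{prop:template} now yields $c(s,t)\le9k\sqrt t\,e^{-\rho^2d/10}$. As $d$ is at least a fixed positive multiple of $t$, the theorem follows. \qed

\section{Concluding remarks and future directions}
\label{sec:conclusion}

\subsection{Relation to previous results}
Theorem~\ref{thm:failure} shows that the theorem of Ernst and Freilich \cite{EF} does not extend to arbitrary pairs of sets in any dimensions. The first part of Theorem~\ref{thm:lower} does extend its case $t=1$ to subsets of the line of fractional dimension. With Section~\ref{sec:line}, this determines the optimal constant in the planar setting of \cite{BM,Mar}, where both factors are linear sets.

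For arbitrary factors, \eqref{eq:c0} improves \eqref{eq:classical} for every $s$ and $t$. For large $s=t$, it raises the lower bound from order $\sqrt s\,2^{-s}$ to $2^{-s/2}$. For fixed $t$ and $s\to\infty$, the classical bound tends to $0$, while $c_0(s,t)$ stays above $2^{-t/2}$.

\subsection{The ambient dimension}
The balls in the proof of Proposition~\ref{prop:template} have very large dimension, and so our counterexamples lie in spaces of very large dimension. By Theorem~\ref{thm:lower}, a counterexample requires $m,n\ge2$. We do not know whether \eqref{eq:product} holds for two planar sets of finite length.

\subsection{The value of the constant}
We have not determined $c(s,t)$ for any pair $s,t$, and neither bound in Section~\ref{sec:length} has been optimized. By \eqref{eq:two-sided}, the quantity $-s^{-1}\log c(s,s)$ lies between a positive constant and $\frac12\log2$ for large $s$. It would be interesting to know whether it converges, and to what limit.

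\end{document}
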